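\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem*{teon}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\Oo}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\Ms}{\overline{\mathsf M}_g}
\newcommand{\Mc}{\overline{\mathcal M}_g}
\newcommand{\Ds}{\overline{\mathsf D}_{g,p}}
\newcommand{\Dc}{\overline{\mathcal D}_{g,p}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}

\title{Kodaira dimension of moduli of curves with a dormant oper}
\author{Claude}
\date{Autonomous unpublished manuscript}

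\begin{document}

\begin{abstract}
We study Mochizuki's moduli space of genus $g$ curves with a dormant $\mathrm{PGL}_2$-oper in characteristic $p$. We compute its canonical class, and we show that it is of general type whenever $g\geq 4$ and $p>2g+1$. In genus $2$ and $3$ the same holds for all but finitely many $p$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the Kodaira dimension of the moduli space $\Dc$ of stable genus $g$ curves with a dormant $\mathrm{PGL}_2$-oper, for all but finitely many pairs $(g,p)$ with $g\geq2$ and characteristic $p>2g+1$. In all these cases the space is of general type.

Over $\mathbb C$, the space $\Mc$ is of general type for $g\geq 22$, by the work of Harris, Mumford and Eisenbud \cite{HM,EH} and of Farkas, Jensen and Payne \cite{FJP}; see \cite{M20} for recent progress below this bound. It is unirational for $g\leq14$ (see \cite{Ve}). A finite cover may become of general type earlier, since its ramification enlarges the canonical class. This was exploited by Farkas and Ludwig for Prym curves \cite{FL}, and by Chiodo, Eisenbud, Farkas and Schreyer for level $3$ curves \cite{CEFS}.

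In odd characteristic $p$ there is a finite cover of a different kind. An oper, or indigenous bundle, is the algebraic version of a projective structure on a Riemann surface, and it is called dormant if its $p$-curvature is zero. On a smooth curve, dormant opers correspond to the semistable rank $2$ bundles, up to twist, that are maximally destabilized by Frobenius (see \cite{Os1,JP}). Mochizuki introduced their moduli stack $\Ds$ in $p$-adic Teichm\"uller theory \cite{Mo}, and proved that it is smooth, irreducible, and finite over the stack $\Ms$ of stable curves. Its degree is $(p^3-p)/24$ in genus $2$ \cite{Mo,LP,Os1}, and Wakabayashi \cite{Wa1} showed that for $p>2g-2$ it is
$$\frac{p^{g-1}}{2^{2g-1}}\sum_{j=1}^{p-1}\sin\left(\frac{\pi j}{p}\right)^{2-2g}.$$
For $p\geq 5$ we know of no earlier result on the Kodaira dimension of the coarse space $\Dc$, apart from what can be pulled back from $\Mc$ in large genus.

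Unlike a level structure, this cover is not ramified along the boundary. Its ramification divisor meets the locus of smooth curves, and its class has to be computed globally. The boundary splits into divisors $\delta^{(a)}$, according to the exponent $a$ of the connection at a node. With $\lambda$ the Hodge class, Theorem \ref{teo_can} gives the following.

\begin{teon}
For every $g\geq2$ and every odd prime $p$ there is a numerical equivalence
$$K_{\Ds}\equiv\frac{3(p^2+4)}{p}\,\lambda-\sum_{a=1}^{(p-1)/2}\frac{(a+1)(p+1-a)}{p}\,\delta^{(a)}.$$
\end{teon}

The proof is a Riemann--Roch computation on the Frobenius twist of the universal curve. The nodes contribute terms analogous to those of Chiodo's formula for roots of line bundles \cite{Ch}.

To pass from the stack to its coarse space, we must extend pluricanonical forms over quotient singularities. We follow the age analysis of Harris and Mumford \cite{HM}, but their estimate is not sufficient here. At a ramification point the tangent representations of $\Ds$ and $\Ms$ may differ. We show that they agree up to inverting some eigenvalues, and we prove an age estimate that is insensitive to this operation. Our main result is then Theorem \ref{teo_main}.

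\begin{teon}
The moduli space $\Dc$ is of general type for every $g\geq4$ and every prime $p>2g+1$. For $g=2$ and $g=3$ it is of general type for all but finitely many $p$.
\end{teon}

In particular these spaces are not separably uniruled, even in low genus. For $p\leq 2g+1$ there can be wild automorphisms, and we do not prove an extension result. What we obtain for small $p$ concerns the stack: $K_{\Ds}$ is big for $p=5$ and $g\geq9$, for $p=7$ and $g\geq6$, for $p=11$ and $g\geq4$, for $p\geq13$ and $g\geq3$, and for $p\geq23$ and $g\geq2$ (Proposition \ref{prop_big}).

In \S\ref{s2} we recall dormant opers and study their horizontal sections. In \S\ref{s3} we describe the boundary of $\Ds$ and compute the canonical class. The extension result is in \S\ref{s4}, and \S\ref{s5} contains the proof of the main theorem.

\section{Dormant opers on stable curves}\label{s2}

Here we recall the moduli problem, and introduce the sheaf $E'$ that controls its deformations. We work over an algebraically closed field $k$ of characteristic $p\geq3$, and $g\geq2$.

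\subsection{The moduli stack}
Let $f\colon C\to S$ be a stable curve. Its dualizing sheaf $\omega$ is the sheaf of relative logarithmic differentials, and we set $\T=\omega^{-1}$. All connections are relative to $S$ and take values in $\omega$.

\begin{defin}
An \emph{oper} on $C$ is a $\mathbb P^1$-bundle $P\to C$ with a connection $\nabla$ and a section $s$, such that the derivative $\T\to s^*T_{P/C}$ of $s$ with respect to $\nabla$ is an isomorphism. It is \emph{dormant} if the $p$-curvature of $\nabla$ is zero.
\end{defin}

We write $(E,\nabla)$ for the adjoint bundle. It has rank $3$, and the Killing form identifies it with its dual. The section $s$ defines a filtration $0\subset F^1\subset F^0\subset F^{-1}=E$ with successive quotients $\omega$, $\Oo$, $\T$. The connection induces isomorphisms $\mathrm{gr}^i\to\mathrm{gr}^{i-1}\otimes\omega$ for $i=0,1$.

\begin{teo}[{\cite[Chapter II, Theorem 2.8]{Mo}, see also \cite{Wa1,Wa2}}]
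Stable genus $g$ curves with a dormant oper form an irreducible Deligne--Mumford stack $\Ds$. The forgetful morphism $\pi\colon\Ds\to\Ms$ is representable, finite, surjective and generically \'etale.
\end{teo}

Thus $\Dc$ is projective of dimension $3g-3$. We use the symbols $\lambda$, $\delta_i$, $\delta=\sum\delta_i$ and $\kappa=12\lambda-\delta$ both for the usual classes on the stack $\Ms$ and for their pullbacks.

\subsection{Horizontal sections}\label{s_hor}
The local description below is standard, see \cite{Mo,Os2}. Let $C\to C'$ be the relative Frobenius, and $\omega'$ the dualizing sheaf of $C'\to S$. We identify the \'etale sites of $C$ and $C'$.

Locally $C$ is \'etale over $\{xy=t\}$, with $t\in\Oo_S$. At smooth points we take $t=1$. The vector field $\theta=x\partial_x-y\partial_y$ generates $\T$, and $\theta^p=\theta$. Its eigenspaces give a grading
$$\Oo_C=\bigoplus_{i\in\mathbb F_p}\Oo_i,\qquad \Oo_0=\Oo_{C'},\qquad \Oo_i=\Oo_0\,x^i+\Oo_0\,y^{p-i}\quad(0<i<p).$$
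Dormancy means that $\nabla_\theta^p=\nabla_\theta$. In this case $E=\bigoplus E_i$ is a graded module, and $E_0$ is the globally defined $\Oo_{C'}$-module
$$E':=\ker(\nabla\colon E\to E\otimes\omega).$$
Being locally a direct summand of $E$, the sheaf $E'$ is flat over $S$ and commutes with base change. The image of $\nabla_\theta$ is $\bigoplus_{i\neq0}E_i$, so the inverse Cartier operator gives an isomorphism
\begin{equation}\label{eq_cartier}
E'\otimes\omega'\cong\coker\nabla.
\end{equation}

At a node of a geometric fiber, $\nabla_\theta$ acts on the fiber of $E$ through the residue of $\nabla$. This action is nonzero by the oper condition, and it is diagonalizable over $\mathbb F_p$. Its eigenvalues are therefore $0,a,-a$ for a unique $1\leq a\leq (p-1)/2$, which we call the \emph{exponent} of the node. Lifting eigenvectors to a homogeneous basis of $E$, we find near the node
\begin{equation}\label{eq_loc}
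E'=\Oo_0\,e_0\oplus\Oo_{p-a}\,e_+\oplus\Oo_a\,e_-.
\end{equation}

\begin{lemma}\label{lem_rep}
Let $S=\Spec k$, and let $G$ be a group of automorphisms of $C$ that preserves the dormant oper and has order prime to $p$. Then $H^0(E')=0$, and as representations of $G$
$$H^1(E')\oplus H^1(E')^\vee\cong H^1(\T)\oplus H^1(\T)^\vee.$$
\end{lemma}

\begin{proof}
Let $\mathbb H^i$ be the hypercohomology of $E\to E\otimes\omega$. Filter this complex by $F^\bullet$. The only graded pieces that are not acyclic are $\T$ in degree $0$ and $\omega^2$ in degree $1$. Since $H^0(\T)=H^1(\omega^2)=0$, we get $H^0(E')=\mathbb H^0=0$, and $\mathbb H^1$ is an extension of $H^1(\T)$ by $H^0(\omega^2)=H^1(\T)^\vee$.

By (\ref{eq_cartier}) there is a second exact sequence
$$0\to H^1(E')\to\mathbb H^1\to H^0(E'\otimes\omega')\to0.$$
The Killing form identifies $E'$ with $\mathcal Hom(E',\Oo_{C'})$. At smooth points this is Cartier descent. At a node it follows from (\ref{eq_loc}): after completion $\Oo_i=x^ik[[x^p]]\oplus y^{p-i}k[[y^p]]$, and multiplication identifies the dual of this module with $\Oo_{p-i}$. Serre duality on $C'$ now gives $H^0(E'\otimes\omega')=H^1(E')^\vee$. Both sequences are $G$-equivariant, and they split because $p\nmid|G|$.
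\end{proof}

\section{Boundary and canonical class of $\Ds$}\label{s3}

We first identify the logarithmic tangent bundle of $\Ds$, and then we compute its degree on curves.

\subsection{The boundary divisors}
The deformation theory of dormant opers is due to Mochizuki \cite[Chapter II]{Mo}. We include a proof of the form that we need.

\begin{prop}\label{prop_tan}
The stack $\Ds$ is smooth, and at every point the smoothing parameters of the nodes are part of a system of coordinates. If $f$ is the universal curve, then
$$T_{\Ds}(-\log\delta)\cong R^1f_*E'.$$
\end{prop}

\begin{proof}
Give $\Ds$ the log structure pulled back from $(\Ms,\delta)$. By \cite{FK} it classifies stable log curves with a dormant oper. Take such an object over an affine log scheme $S$, and a strict thickening of $S$ with ideal $I$ of square zero. We study the local lifts.

Locally the log curve lifts, uniquely up to isomorphism, with a vector field $\theta$ as in \S\ref{s_hor}. Lift $P$ and $\nabla$ arbitrarily. The $p$-curvature $\nabla_\theta^p-\nabla_\theta$ vanishes modulo $I$ and commutes with $\nabla_\theta$, so it lies in $E_0\otimes I$. By Jacobson's formula, adding $u\in E\otimes I$ to $\nabla_\theta$ changes it by
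$$(\nabla_\theta^{p-1}-1)u=-u_0,$$
where $u_0$ is the component of $u$ in $E_0\otimes I$. Gauge transformations change $u$ by arbitrary elements of $\bigoplus_{i\neq0}E_i\otimes I$. Hence a dormant lift of $(C,P,\nabla)$ exists locally, and it is locally unique up to isomorphism.

The infinitesimal automorphisms of this lift are the vector fields $\nabla_v+u$, with $v\in\T\otimes I$ and $u\in E'\otimes I$. By the oper condition, the fields $\nabla_v$ act simply transitively on the lifts of the section $s$. So the lifts of $(C,P,\nabla,s)$ also exist locally and are locally isomorphic, and their sheaf of automorphisms is $E'\otimes I$.

Since $H^2(C',E'\otimes I)=0$, global lifts exist, and they form a torsor under $H^1(C',E'\otimes I)$. Thus $\Ds$ is log smooth over $k$, with log tangent sheaf $R^1f_*E'$. A log smooth scheme over $k$ is log regular \cite{KK}. As our log structure is freely generated by the smoothing parameters, the first assertion follows.
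\end{proof}

The exponent is locally constant along each branch of the boundary. Collecting the branches of exponent $a$ into a divisor $\delta^{(a)}$, we get
$$\delta=\sum_{a=1}^{(p-1)/2}\delta^{(a)}.$$

\subsection{The canonical class}

\begin{teo}\label{teo_can}
On $\Ds$ we have the numerical equivalence
$$K_{\Ds}\equiv\frac{3(p^2+4)}{p}\,\lambda-\sum_{a=1}^{(p-1)/2}\frac{(a+1)(p+1-a)}{p}\,\delta^{(a)}.$$
\end{teo}

\begin{proof}
It is enough to compare degrees on complete curves not contained in the boundary. Indeed, any curve of $\Dc$ lies on an irreducible surface that meets the interior. On a resolution of this surface, general very ample curves meet the interior and span the numerical classes.

So let $f\colon C\to S$ be a stable curve with a dormant oper over a smooth projective curve $S$, with smooth generic fiber. We denote degrees on $S$ by the names of the classes. By Proposition \ref{prop_tan} and the vanishing in Lemma \ref{lem_rep},
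\begin{equation}\label{eq_deg}
K_{\Ds}+\delta=-\deg R^1f_*E'=\deg Rf_*E'.
\end{equation}

At a node $z$ of exponent $a$, the surface $C$ has equation $xy=u^{m}$, where $u$ is a parameter on $S$. This node contributes $m$ to $\delta^{(a)}$. The surface $C'$ has a singularity of type $A_{mp-1}$ there, and $E'$ is reflexive by (\ref{eq_loc}). Let $\rho\colon Y\to C'$ be the minimal resolution, and put $\widetilde E=\rho^*E'/\text{torsion}$. By \cite{AV}, the sheaf $\widetilde E$ is locally free and $R\rho_*\widetilde E=E'$. The family $C'$ is the pullback of $C$ by the Frobenius of $S$, so its Hodge degree is $p\lambda$. Riemann--Roch for $Y\to S$ gives
\begin{equation}\label{eq_rr}
\deg Rf_*E'=\ch_2(\widetilde E)-\tfrac12\,c_1(\widetilde E)\cdot\rho^*\omega'+3p\lambda.
\end{equation}

Choose a smooth projective surface $Z$ with a birational morphism $r\colon Z\to C$ and a morphism $q\colon Z\to Y$ lifting $C\to C'$. The degree of $q$ is $p$. The bundle $q^*\widetilde E$ is the subsheaf of $r^*E$ generated by $E'$, and it equals $r^*E$ away from the nodes. By (\ref{eq_loc}), over $z$ it is
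$$\Oo_Z\,e_0\oplus\Oo_Z(-B_+)\,e_+\oplus\Oo_Z(-B_-)\,e_-,$$
where $B_+$ and $B_-$ are the $r$-exceptional divisors defined by the ideals $(x^{p-a},y^a)$ and $(x^a,y^{p-a})$. These are parameter ideals of the Cohen--Macaulay ring $\widehat\Oo_{C,z}$, which is free of rank $m$ over $k[[x,y]]$. Their multiplicity equals their colength, so
$$B_\pm^2=-m\,a(p-a).$$

In the Grothendieck group of $Z$ we have $[q^*\widetilde E]=[r^*E]-\sum_z([\Oo_{B_+}]+[\Oo_{B_-}])$. The filtration of $E$ gives $c_1(r^*E)=0$ and $\ch_2(r^*E)=\omega\cdot\omega=\kappa$. Therefore $q^*c_1(\widetilde E)$ is $r$-exceptional, and the middle term of (\ref{eq_rr}) vanishes. Moreover
$$p\ch_2(\widetilde E)=\kappa+\frac12\sum_z(B_+^2+B_-^2)=\kappa-\sum_a a(p-a)\,\delta^{(a)}.$$
With (\ref{eq_deg}) and (\ref{eq_rr}) this yields
\begin{equation}\label{eq_log}
K_{\Ds}+\delta\equiv 3p\lambda+\frac{\kappa}{p}-\sum_a\frac{a(p-a)}{p}\,\delta^{(a)}.
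\end{equation}
We conclude with $\kappa=12\lambda-\delta$ and $p+1+a(p-a)=(a+1)(p+1-a)$.
\end{proof}

\begin{rmk}\label{rmk_kappa}
For $p=3$ the formula reads $13\lambda-2\delta$, which is the canonical class of $\Ms$. For any $p$, equation (\ref{eq_log}) can be rewritten as
$$K_{\Ds}+\delta\equiv\frac{p^2+4}{4p}\,\kappa+\sum_a\frac{(p-2a)^2}{4p}\,\delta^{(a)}.$$
\end{rmk}

\section{Pluricanonical forms on the coarse space}\label{s4}

We call a rational $m$-canonical form on a variety $X$ \emph{regular} if it has no pole along any prime divisor of any normal birational model of $X$. The variety is of \emph{general type} if the dimension of the space of regular forms grows like $m^{\dim X}$, for $m$ large and divisible. On a smooth projective model, these are the usual notions. In this section we show that a section of $mK_{\Ds}$ is regular on $\Dc$ if it vanishes sufficiently along $\delta_1$.

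\subsection{Comparing tangent representations}
Let $\sigma$ be an automorphism of a stable curve $C$, of order $e$ prime to $p$. Fix any primitive $e$th root of unity $\xi$. An eigenvalue $\xi^{j}$, with $0\leq j<e$, has \emph{angle} $j/e$. For a representation $V$ of $\langle\sigma\rangle$ with angles $\gamma_i$, we set
$$\age(V)=\sum\gamma_i,\qquad \|V\|=\sum\min(\gamma_i,1-\gamma_i).$$
Thus $\|V\|=\|V^\vee\|\leq\age(V)$. If $\sigma$ cyclically permutes $l\geq2$ independent lines, its eigenvalues on their sum $V$ form a coset of the $l$th roots of unity. In this case
\begin{equation}\label{eq_coset}
\age(V)\geq\frac{l-1}{2},\qquad\|V\|\geq\frac12.
\end{equation}

The cotangent space of $\Ms$ at $C$ is $N\oplus Q$. Here $N$ is spanned by the smoothing parameters of the nodes, and
$$Q=\bigoplus_YV_Y,\qquad V_Y=H^0(Y,2K_Y+D_Y).$$
The sum runs over the components $Y$ of the normalization, and $D_Y$ is the set of \emph{special points}, that is, of preimages of nodes. We put
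$$\alpha(\sigma)=\age(N)+\|Q\|.$$
We also write $\varepsilon(\sigma)$ for the sum of the angles of the smoothing parameters of the $\sigma$-fixed nodes of type $\delta_1$.

\begin{lemma}\label{lem_age}
If $\sigma$ preserves a dormant oper on $C$, then its age on the cotangent space of $\Ds$ is at least $\alpha(\sigma)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop_tan}, this cotangent space is $N\oplus Q'$ for some representation $Q'$. Let $\Pi$ be the permutation representation on the nodes. The logarithmic cotangent spaces of the two stacks are $H^1(E')^\vee\cong\Pi\oplus Q'$ and $H^1(\T)^\vee\cong\Pi\oplus Q$. By Lemma \ref{lem_rep}, $\|Q\|=\|Q'\|\leq\age(Q')$.
\end{proof}

\subsection{A stronger age estimate}
This part involves only the pair $(C,\sigma)$. The equisingular deformation space of $C$ over the Witt vectors is formally smooth, and so is its $\sigma$-fixed locus, since $p\nmid e$. Thus $(C,\sigma)$ lifts to characteristic zero. Within this subsection we may therefore assume that $k=\mathbb C$ and $\xi=\exp(2\pi i/e)$.

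\begin{lemma}\label{lem_comp}
Let $Y$ be a smooth curve of genus $h$, with an automorphism $\tau$ of order $n\geq2$. Let $D$ be an invariant set of $r$ points with $2h-2+r>0$, and let $V=H^0(2K_Y+D)$.
\begin{enumerate}
\item Suppose that $n=2$, that $Y/\tau$ has genus $h_0$, and that $D$ consists of $u$ fixed points and $v$ exchanged pairs. Then $\|V\|=\frac12(h+h_0+u+v-2)$.
\item Suppose that $n\geq3$ and $h\geq2$. If $h\geq4$ or $r\geq1$, then $\|V\|\geq1$.
\item Suppose that $n\geq3$, that $h=1$, and that all orbits in $D$ have length at most $2$. Then $n\in\{3,4,6\}$, $r\leq4$ and $\|V\|\geq\frac13$. If $r\geq2$ then $\|V\|\geq\frac23$. If $r\geq 2$ and $D$ contains a fixed point, then $\|V\|\geq1-\frac1n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\dim V=3h-3+u+2v$. The invariant part has dimension $3h_0-3+b+v$, where $b=2h+2-4h_0$ is the number of fixed points. Subtracting gives the claim.

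(2) Assume first that $h\geq3$. The elementary inequality $1-\cos2\pi\gamma\leq5\min(\gamma,1-\gamma)$ on $[0,1]$ gives
$$5\|V\|\geq\dim V-\re\tr(\tau|V).$$
Let $\zeta$ be the cotangent eigenvalue at a fixed point. By the holomorphic Lefschetz formula, this point contributes $\zeta/(1-\zeta)$ to the trace if it lies in $D$, and $\zeta^2/(1-\zeta)$ otherwise. The real parts are $-\frac12$ and $-\frac12-\re\zeta$. For $n=3,4$ they are nonpositive, so $5\|V\|\geq3h-3\geq6$. For $n\geq5$ they are at most $\frac12$, and by Riemann--Hurwitz there are at most $2+h/2$ fixed points. Hence $5\|V\|\geq\frac{11}{4}h-4+r>5$.

For $h=2$ we use the classical list of automorphisms. The table gives the exponents of the eigenvalues on $H^0(K_Y)$, up to a unit modulo $n$. It also gives the least value of $\|\cdot\|$ on $H^0(2K_Y)=\mathrm{Sym}^2H^0(K_Y)$.
\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
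$n$&$3$&$4$&$5$&$6$&$6$&$8$&$10$\\\hline
exponents&$1,2$&$1,3$&$1,2$&$1,2$&$1,5$&$1,3$&$1,3$\\\hline
least value&$2/3$&$1$&$4/5$&$7/6$&$2/3$&$1$&$4/5$\\\hline
\end{tabular}
\end{center}
An orbit in $D$ of length at least $2$ adds at least $\frac12$, by (\ref{eq_coset}). A fixed point in $D$ adds a primitive $n$th root of unity, hence at least $\frac1n$. The automorphism with exponents $1,5$ has no fixed point. This leaves $n=10$, with $D$ the unique fixed point. The exponents on $V$ are then $1,2,4,6$ up to a unit, and $\|V\|=\frac{11}{10}$.

(3) The automorphism is not a translation, so $\tau^*dz=\zeta\,dz$ with $\zeta$ of order $n\in\{3,4,6\}$. Since $\tau^2$ has at most four fixed points, $r\leq4$. We have $V=dz\cdot H^0(K_Y+D)$. Taking residues, we see that the eigenvalues on $V$ are $\zeta^2$ and the products $\zeta\mu$, where $\mu$ runs over the eigenvalues on $\mathbb C^D$ with one eigenvalue $1$ removed.

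The eigenvalue $\zeta^2$ contributes $\frac13,\frac12,\frac13$ for $n=3,4,6$. If $D$ has two fixed points, then $n\leq4$ and $\zeta$ occurs, giving a total of at least $1-\frac1n$. If $D$ has an exchanged pair, then $n\in\{4,6\}$ and $-\zeta$ occurs, giving at least $\frac34$ or $\frac23$ respectively. If $D$ has both a pair and a fixed point, then $\zeta$ and $-\zeta$ occur, giving at least $\frac56$.
\end{proof}

The division into cases below is modelled on \cite[\S1]{HM}.

\begin{prop}\label{prop_age}
If $g\geq4$ and $\sigma\neq1$, then $\alpha(\sigma)+5\varepsilon(\sigma)\geq1$.
\end{prop}

\begin{proof}
Suppose not. By (\ref{eq_coset}), either $\sigma$ fixes every node, or it transposes two nodes and fixes the others. In the second case $\|Q\|<\frac12$.

\emph{Step 1: moved components.} Let $\sigma Y\neq Y$, where $Y$ has genus $h$ and $r$ special points. A fixed node on $Y$ joins $Y$ to $\sigma Y$, and $\sigma$ exchanges its branches. The orbit of $Y$ contributes at least $\frac12(3h-3+r)$ to $\|Q\|$. If every node is fixed, then $C=Y\cup\sigma Y$ and $3h-3+r\leq1$. This gives $g=2h+r-1\leq3$, which is excluded.

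So there is a transposition, and $Y$ is rational with three special points. Only four special points belong to transposed nodes, so $Y$ carries a fixed node. If it carries one or three, then $C=Y\cup\sigma Y$ has genus $2$. Hence it carries two. Thus $Y\cup\sigma Y$ is a subcurve of genus one, which meets the rest of $C$ exactly at the transposed nodes.

\emph{Step 2: preserved components.} Call $Y$ \emph{active} if $\sigma$ preserves it and acts on it with order $n\geq2$. Call it a \emph{tail} if its image has arithmetic genus one and meets the rest of $C$ in one point. An active tail has $n\in\{2,3,4,6\}$.

An orbit of special points of length greater than $2$ must consist of the four branches of the transposed nodes. By Step 1 it lies on a preserved component $Y$. If $h\geq2$, this contradicts Lemma \ref{lem_comp}(2). If $h\leq1$, then $n=4$ and $-1$ is an eigenvalue on $V_Y$. It is realized by $dz^2/(z^4-1)$ in genus $0$, by $dz^2$ for a rotation in genus $1$, and by residues for a translation. This contradicts $\|Q\|<\frac12$.

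So all orbits of special points have length at most $2$, which excludes $h=0$ with $n\geq3$. By Lemma \ref{lem_comp}, an active component which is not a tail has one of two types:
\begin{itemize}
\item[(a)] $n=2$ and $h+h_0+u+v\leq3$;
\item[(b)] $h=1$, $n\in\{3,4,6\}$ and $2\leq r\leq 4$.
\end{itemize}
It has $\|V_Y\|\geq\frac12$, unless it is of type (a) with
\begin{equation}\label{eq_list}
(h,u,v)=(1,0,1),\ (0,0,2)\text{ or }(0,1,1).
\end{equation}

\emph{Step 3: every node is fixed.} All components are preserved, and every exchanged pair of special points forms a self-node. In (\ref{eq_list}) the first two cases would give $g=2$, and the third would be a tail. So at most one active component is not a tail. If there is none, an active tail is attached to a component on which $\sigma$ is trivial. The attaching node has angle at least $\frac16$, so $\alpha+5\varepsilon\geq1$.

Let then $Y$ be the unique active component which is not a tail. Suppose it has type (a). If each of its fixed special points belonged to a self-node or were attached to a tail, we would have $g\leq h+u+v\leq3$. So one of them is attached to a component on which $\sigma$ is trivial. This node has angle $\frac12$, and $\alpha\geq1$.

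Suppose that $Y$ has type (b). Since $r\leq4$ and $g\geq4$, some fixed special point is attached to another component $Y'$. In particular $\|V_Y\|\geq1-\frac1n$. If $\sigma$ is trivial on $Y'$, the node has angle at least $\frac1n$. Otherwise $Y'$ is an active tail. If the angle of the node is nonzero, it is at least $\frac1{12}$, and the node contributes at least $\frac12$ to $\alpha+5\varepsilon$. If the angle is zero, then $\sigma$ has order $n$ on $Y'$, and $\|V_{Y'}\|\geq\frac13$. In each case $\alpha+5\varepsilon\geq1$.

\emph{Step 4: two nodes are transposed.} Now every active component is a tail or appears in (\ref{eq_list}). The branches of the transposed nodes form two orbits of length $2$. If both lay on one component, we would have $g=2$. We claim that each orbit $O$ lies on a subcurve of genus one which meets the rest of $C$ only at $O$.

This is clear if $O$ lies on moved components, or on a component of one of the first two kinds in (\ref{eq_list}). In the third case, let $Y'$ be the component attached at the fixed special point. If $\sigma$ is trivial on $Y'$, the node has angle $\frac12$ and $\alpha\geq1$. If $Y'$ is active and not a tail, it is again of the third kind and carries the other orbit, so $g=2$. Hence $Y'$ is a tail, and the claim holds.

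Thus $C$ consists of two curves of genus one meeting at two points. This gives $g=3$, a contradiction.
\end{proof}

\subsection{The extension theorem}

\begin{teo}\label{teo_ext}
If $g\geq4$ and $p>2g+1$, then every section $\eta$ of $m(K_{\Ds}-5\delta_1)$ defines a regular $m$-canonical form on $\Dc$.
\end{teo}

\begin{proof}
The automorphism group of a stable curve acts faithfully on its generalized Jacobian \cite[Theorem 1.13]{DM}. An element of order $p$ would force $p-1\leq2g$, so all stabilizers of $\Ds$ have order prime to $p$.

Let $\nu$ be a divisorial valuation of $k(\Dc)$, and choose a closed point of its center. \'Etale locally at this point, $\Ds=[W/G]$, where $W$ is smooth and $G$ is the stabilizer of the corresponding point $o\in W$. The action is faithful, since the general curve has no automorphisms. Extend $\nu$ to a normalized divisorial valuation $w$ over $W$ whose center contains $o$. Its inertia group is cyclic, generated by an element $\sigma$ of order $e$. The ramification is tame, so
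\begin{equation}\label{eq_tame}
w(\eta)=e\,\nu(\eta)+m(e-1).
\end{equation}
Since $w(\eta)\geq0$, we may assume that $e>1$.

The element $\sigma$ acts trivially on the residue field of $w$, and it multiplies a suitable uniformizer by a primitive root $\xi$. We measure angles with this $\xi$. An eigenfunction of angle $\gamma$ which is regular at $o$ then has valuation at least $e\gamma$. Choose coordinates $x_i$ at $o$ that are eigenfunctions. The $\sigma$-fixed branches of $\delta_1$ also have eigenfunctions as equations, so $w(\delta_1)\geq e\,\varepsilon(\sigma)$. The form $\bigwedge dx_i/x_i$ has at most a simple pole along $w$. Therefore, by Lemma \ref{lem_age} and Proposition \ref{prop_age},
$$w(\eta)\geq m\Big(\sum_i w(x_i)-1+5w(\delta_1)\Big)\geq m\big(e\,\alpha(\sigma)+5e\,\varepsilon(\sigma)-1\big)\geq m(e-1).$$
By (\ref{eq_tame}), $\nu(\eta)\geq0$.
\end{proof}

\section{Positivity and Kodaira dimension}\label{s5}

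It remains to compare the canonical class with known effective divisors on $\Ms$. We only need these divisors over $\mathbb C$. The stack $\Ms$ is proper and flat over $\mathbb Z$, so a combination of $\lambda$ and the $\delta_i$ that is big over $\mathbb C$ is big over $k$, by semicontinuity. It stays big after pullback by the finite map $\pi$. Recall also that bigness depends only on the numerical class.

\subsection{Bigness on the stack}
The largest boundary coefficient in Theorem \ref{teo_can} occurs for $a=(p-1)/2$. Hence
\begin{equation}\label{eq_slope}
K_{\Ds}\equiv b(p)\,\big(s(p)\lambda-\delta\big)+B,
\end{equation}
where $B$ is an effective boundary divisor and
$$b(p)=\frac{(p+1)(p+3)}{4p},\qquad s(p)=\frac{12(p^2+4)}{(p+1)(p+3)}.$$
Both functions increase for $p\geq3$, and
$$s(5)=\frac{29}{4},\quad s(7)=\frac{159}{20},\quad s(11)=\frac{125}{14},\quad s(13)=\frac{519}{56},\quad s(23)=\frac{41}{4}.$$

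\begin{prop}\label{prop_big}
The class $K_{\Ds}$ is big in the following cases.
\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$p$&$5$&$7$&$11$&$13,17,19$&$\geq23$\\\hline
$g$&$\geq9$&$\geq6$&$\geq4$&$\geq3$&$\geq2$\\\hline
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
Over $\mathbb C$, the Brill--Noether and Petri divisors \cite[Theorems 1 and 2]{EH} show that $s_g\lambda-\delta$ is $\mathbb Q$-effective, where
$$s_g=6+\frac{12}{g+1}\ \text{ for odd }g,\qquad s_g=6+\frac{7d-6}{d(d-1)}\ \text{ for }g=2d-2.$$
For $g=2$ this follows instead from $10\lambda=\delta_0+2\delta_1$. Since $\lambda$ is big, (\ref{eq_slope}) shows that $K_{\Ds}$ is big when $s(p)>s_g$. The sequence $s_g$ decreases along each parity, and its values for $g=2,\dots,10$ are
$$10,\quad9,\quad\frac{17}{2},\quad8,\quad\frac{47}{6},\quad\frac{15}{2},\quad\frac{149}{20},\quad\frac{36}{5},\quad\frac{36}{5}.$$
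Comparing with the values of $s(p)$ gives the table.
\end{proof}

\subsection{Proof of the main theorem}

\begin{teo}\label{teo_main}
The space $\Dc$ is of general type for $g\geq4$ and $p>2g+1$. For $g=2,3$ it is of general type for all but finitely many $p$.
\end{teo}

\begin{proof}
Let $g\geq4$ and $p>2g+1$, so that $p\geq11$. By \cite{Te}, the divisor of complex curves with a vanishing theta-null has class a positive multiple of
$$\Theta=(8+2^{3-g})\lambda-\delta_0-\sum_{i\geq1}b_i\delta_i,\qquad b_i=\frac{(2^i-1)(2^{g-i}-1)}{2^{g-3}}\geq\frac72.$$
We have
$$b(p)\big(s(p)\lambda-\delta\big)-5\delta_1=b(p)\Big(\Theta+(s(p)-8-2^{3-g})\lambda+\sum_{i\geq1}(b_i-1)\delta_i\Big)-5\delta_1.$$
Here $s(p)\geq\frac{125}{14}>\frac{17}{2}\geq8+2^{3-g}$, and $b(p)(b_1-1)\geq\frac{42}{11}\cdot\frac52>5$. So this class is the sum of an effective class and a positive multiple of $\lambda$, and it is big. By (\ref{eq_slope}), $K_{\Ds}-5\delta_1$ is big. All sections of its multiples are regular forms by Theorem \ref{teo_ext}, hence $\Dc$ is of general type.

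Now let $g\in\{2,3\}$ and $p>2g+1$. Let $M$ bound the orders of the automorphisms of complex stable curves of genus $g$. By lifting, it bounds them in characteristic $p$ too. Over $\mathbb Q$ the class $\kappa$ is ample \cite{CH}. So there is an effective divisor $H\sim m_0\kappa$ that contains all curves with more automorphisms than the general one. For all but finitely many $p$, the reduction of $H$ has the same property. By Remark \ref{rmk_kappa}, the class $K_{\Ds}-M\pi^*H$ is numerically the sum of an effective divisor and
$$\Big(\frac{p^2+4}{4p}-Mm_0\Big)\kappa-\delta.$$
It is therefore big for $p$ large.

Let $\eta$ be a section of $m(K_{\Ds}-M\pi^*H)$, and take $\nu$, $w$ and $e$ as in the proof of Theorem \ref{teo_ext}. In genus $2$ the hyperelliptic involution acts trivially on $W$. Indeed, the opers on a smooth curve form an affine space under $H^0(\omega^2)$, and the involution acts on it with trivial linear part and order prime to $p$. In this case we replace $G$ by its quotient by the involution. If $e>1$, the center of $w$ lies in $\pi^{-1}(H)$, and so $w(\eta)\geq mM\geq m(e-1)$. By (\ref{eq_tame}) the form $\eta$ is regular, and $\Dc$ is of general type.
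\end{proof}

\end{document}
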